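\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\LL{\mathbb{L}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\tr{\mathrm{tr}}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}

\begin{document}
\title[\'Etale coverings of prescribed degree]{\'Etale coverings of prescribed degree of curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in odd characteristic $p$ every smooth projective curve of genus
$g \geq 2$ has connected \'etale coverings of all degrees, even if its $p$-rank is
zero. This rests on the existence of characters of order $q-1$ with maximal
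generalized Hasse--Witt invariant, for every curve and every power $q>2$ of $p$.
As an application, the Borel subgroup of $\mathrm{PGL}_{r+1}(\FF_q)$ is a quotient
of the fundamental group of the curve if and only if $r \leq 2g$.
\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic $p>0$. Throughout, $X$ is a
connected smooth projective curve over $k$, its genus $g$ is at least $2$, and $\pi$ is
its \'etale fundamental group. The prime-to-$p$ quotients of $\pi$ are known by the work of
Grothendieck, and the quotients which are $p$-groups by that of Shafarevich. The other finite
quotients depend on $X$ in a way which is poorly understood. A first question is which integers occur as indices of
open subgroups of $\pi$, that is, as degrees of connected \'etale coverings of $X$. If the
$p$-rank of $X$ is positive, all of them do. If it is zero, then $X$ has no Galois \'etale
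covering of degree $p$, and it is not clear that it has a connected \'etale covering of degree $p$ at all.
(A supersingular elliptic curve has none.) We settle the question for odd $p$.

\begin{thm} \label{main}
If $p$ is odd, then $X$ has a connected \'etale covering of degree $n$ for every $n \geq 1$.
If $p=2$, the same is true, except possibly when $X$ has $2$-rank zero and $n=2m$ with
$m$ odd and $m<3^{g-1}g!$.
\end{thm}

The answer in characteristic $2$ is incomplete. The value $n=2$ is a true exception, and
we have not been able to decide whether there are others. For an arbitrary curve,
Raynaud (\cite{R} section 4.3) constructed \'etale coverings whose degrees are certain large
powers of $p$, and Mehta and Pauly (\cite{MP} Lemma 2.1) deduced that every integer
becomes a degree after multiplication by some power of $p$.

\bigskip

Let $q$ be a power of $p$ and let $\FF_q \subset k$ be the subfield with $q$ elements.
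The generalized Hasse--Witt invariant (\cite{K}, \cite{N}) of a continuous character
$\chi : \pi \ra \FF_q^*$ is the integer
$$ \gamma(\chi) := \dim_{\FF_q} H^1(\pi, \FF_q(\chi)). $$
For $\chi \neq 1$ one has $\gamma(\chi) \leq g-1$, and we call a nontrivial character
{\em ordinary} if equality holds. Theorem \ref{main} comes from the next statement.

\begin{prop} \label{basis}
For every $X$ and every $q>2$ the group $\Hom(\pi,\FF_q^*)$, which is free of rank $2g$
over $\ZZ/(q-1)\ZZ$, has a basis consisting of ordinary characters. It contains at least
$(q-1)^g-1$ ordinary characters.
\end{prop}

On the generic curve all nontrivial characters are ordinary \cite{N}. On an arbitrary curve, Raynaud
(\cite{R} section 4.3) and Tamagawa \cite{T} obtain ordinary characters
by bounding the number of torsion points on a theta divisor. This requires the order of the characters to
be large compared with the genus; Tamagawa's estimate applies when $q-1>3^{g-1}g!$.
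In particular Theorem \ref{main} can be derived from their work when $p$ is large compared
with $g$. To our knowledge, no statement valid for all $g$ and all $q>2$ was available.

We use the same theta divisor. It exists by Raynaud's theorem, the projection formula and the
surjectivity of the Verschiebung (compare \cite{T}, and \cite{MP} section 3 for higher rank).
Its class is $q-1$ times the principal polarization, so the $(q-1)$-torsion points
are exactly the points which underlie its theta group. This allows us to replace intersection
numbers by linear algebra. Over the complex numbers, theta groups and related tools have been
applied to torsion points on theta divisors in \cite{MaP}, \cite{APS} and \cite{P}.

\bigskip

Pacheco and Stevenson \cite{PS} (see also \cite{Bo}) have shown that a finite group with
a normal Sylow $p$-subgroup is a quotient of $\pi$ exactly when certain inequalities for
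generalized Hasse--Witt invariants hold. These invariants are unknown in general.
Proposition \ref{basis} gives a family of groups for which the answer depends only on $g$.

\begin{prop} \label{groups}
Let $q>2$, let $T=(\FF_q^*)^r$ and let $\epsilon_1,\dots,\epsilon_r : T \ra \FF_q^*$ be the
projections. Let $G=P\rtimes T$, where $P$ is a finite $p$-group whose Frattini quotient
is isomorphic, as an $\FF_p[T]$-module, to $\bigoplus_{i=1}^r \FF_q(\epsilon_i)^{a_i}$.
Then $G$ is the Galois group of a connected \'etale covering of $X$ if and only if
$$ r \leq 2g \qquad \text{and} \qquad a_i \leq g-1 \ \text{ for all } i. $$
In particular the group of upper triangular matrices in $\mathrm{PGL}_{r+1}(\FF_q)$
occurs if and only if $r \leq 2g$.
\end{prop}

We also obtain a lower bound for the number of coverings of degree $p$.

\begin{prop} \label{count}
Suppose that $p$ is odd. Then $X$ has a cyclic \'etale covering of degree $p-1$ whose $p$-rank is
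at least $g-1$, and it has at least
$$ \left( (p-1)^g-1 \right) \frac{p^{g-1}-1}{p-1} $$
pairwise non-isomorphic connected \'etale coverings of degree $p$.
\end{prop}

An example in the last section shows that $\FF_q^*$ cannot be replaced by an arbitrary
subgroup in Propositions \ref{basis} and \ref{groups}.

\section{Reduction to torsion line bundles}

The purpose of this section is to translate the existence of coverings into the vanishing
of a space of sections.

\bigskip

A connected \'etale covering $Y$ of $X$ has genus at least $2$. By Kummer theory $Y$
has connected cyclic \'etale coverings of every degree prime to $p$. Hence if $n$ is the degree of a connected
\'etale covering of $X$, then so is $nn'$ for every $n'$ prime to $p$.

\begin{lem} \label{cover}
Let $\chi : \pi \ra \FF_q^*$ be a character of order $d$ and let $Y \ra X$ be the associated cyclic
covering of degree $d$.
\begin{enumerate}
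\item The $p$-rank of $Y$ is at least $\gamma(\chi)$.
\item If $d=q-1$ and $\gamma(\chi)>0$, then $X$ has a connected \'etale covering of degree $q$.
\end{enumerate}
\end{lem}

\begin{proof}
As $d$ is prime to $p$, the restriction map
$$ H^1(\pi,\FF_q(\chi)) \lra \Hom(\ker \chi, \FF_q) $$
is injective. The dimension of the target over $\FF_q$ is the $p$-rank of $Y$, which gives (1).

For (2), take a cocycle $c$ with nonzero class and consider the homomorphism
$(c,\chi) : \pi \ra \FF_q \rtimes \FF_q^*$. The subgroup $c(\ker \chi)$ of $\FF_q$ is
nonzero, and it is stable under multiplication by $\chi(\pi)=\FF_q^*$. It is therefore
equal to $\FF_q$, and $(c,\chi)$ is surjective. The preimage of the subgroup $\FF_q^*$ has index $q$ in $\pi$.
\end{proof}

Next we recall how $\gamma(\chi)$ is computed. Let $\LL_\chi$ be the rank-one local system of
$\FF_q$-vector spaces given by $\chi$, and put $L_\chi=\LL_\chi \otimes_{\FF_q} \cO_X$.
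Since $\FF_q^*=\mu_{q-1}(k)$, Kummer theory shows that $\chi \mapsto L_\chi$ is an isomorphism
\begin{equation} \label{kummer}
\Hom(\pi,\FF_q^*) \cong JX[q-1],
\end{equation}
where $JX$ is the Jacobian of $X$. The $q$-th power map of $\cO_X$ induces a $q$-linear
endomorphism $\varphi$ of $L_\chi$. It is the $q$-th power map $L_\chi \ra L_\chi^q$
followed by an isomorphism $L_\chi^q \cong L_\chi$. In the \'etale topology we have the
Artin--Schreier sequence
$$ 0 \lra \LL_\chi \lra L_\chi \stackrel{1-\varphi}{\lra} L_\chi \lra 0. $$
For a $q$-linear endomorphism $\varphi$ of a finite-dimensional $k$-vector space, the map
$1-\varphi$ is surjective, and the dimension of its kernel over $\FF_q$ is the rank of a high
power of $\varphi$. So $H^1(\pi,\FF_q(\chi))=H^1(X,\LL_\chi)$ is the kernel of
$1-\varphi$ on $H^1(X,L_\chi)$. If $\chi \neq 1$, the latter space has dimension $g-1$. We conclude
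that $\gamma(\chi) \leq g-1$, with equality if and only if the $q$-th power map
$H^1(X,L_\chi) \ra H^1(X,L_\chi^q)$ is bijective.

\bigskip

Write $q=p^s$. Let $X_s$ be the base change of $X$ by the $q$-th power map of $k$ and let
$F^s : X \ra X_s$ be the relative Frobenius map. Base change gives an isomorphism of groups
$JX(k) \ra JX_s(k)$, $L \mapsto L_s$, and $F^{s*}L_s=L^q$. The exact sequence
\begin{equation} \label{defB}
0 \lra \cO_{X_s} \lra F^s_*\cO_X \lra B_s \lra 0
\end{equation}
defines a vector bundle $B_s$ over $X_s$ of rank $q-1$ and Euler characteristic $0$.

\begin{lem} \label{crit}
Let $L \in JX$ have finite order prime to $p$. The $q$-th power map
$H^1(X,L) \ra H^1(X,L^q)$ is bijective if and only if $h^0(X_s,B_s \otimes L_s)=0$.
In particular a nontrivial character $\chi : \pi \ra \FF_q^*$ is ordinary if and only if
this vanishing holds for $L=L_\chi$.
\end{lem}

\begin{proof}
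We tensor \eqref{defB} with $L_s$ and take cohomology. The line bundles $L_s$ and $L^q$ are either
both trivial or both nontrivial. Hence $H^0(X_s,L_s) \ra H^0(X,L^q)$ is bijective, and
$H^0(X_s,B_s \otimes L_s)$ is the kernel of the map $H^1(X_s,L_s) \ra H^1(X,L^q)$ between
spaces of equal dimension. This map is the linearization of the $q$-th power map.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need the following facts on theta divisors. For a smooth projective curve $C$ of genus $g$,
we denote by $\Theta \subset JC$ the translate of Riemann's theta divisor by a theta characteristic
$\kappa$. It is a symmetric integral divisor which defines the principal polarization.

\begin{prop}[\cite{R} sections 1.8 and 4.1] \label{ray}
\mbox{}
\begin{enumerate}
\item Let $E$ be a vector bundle over $C$ of rank $r$ and Euler characteristic $0$.
The determinant of cohomology gives a line bundle $\cL_E$ over $JC$, algebraically equivalent to
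$\cO(r\Theta)$, and a section $\vartheta_E$ of $\cL_E$ which vanishes exactly at the points
$L$ with $h^0(C,E \otimes L)>0$.
\item For $C=X_1$ and $E=B_1$ the section $\vartheta_E$ is nonzero. If $p$ is odd, $B_1$
carries a nondegenerate alternating form with values in $\omega_{X_1}$.
\end{enumerate}
\end{prop}

The determinant of cohomology is multiplicative in exact sequences, so $\cL_E$ depends only on the
class of $E$ in the Grothendieck group of $C$, that is, on the rank and the determinant of $E$.

\bigskip

Now write $n=qm$, where $q$ is a power of $p$ and $m$ is prime to $p$. The case $q=1$ is
covered by Kummer theory. If $q>2$, Proposition \ref{basis} (which is proved in section 4) provides an
ordinary character $\chi$ of order $q-1$. As $\gamma(\chi)=g-1>0$, Lemma \ref{cover} gives
a connected \'etale covering of degree $q$, and hence one of degree $n$. This finishes the proof for
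odd $p$.

\bigskip

There remains the case $q=p=2$. If the $2$-rank of $X$ is positive, $X$ has a connected \'etale double
covering, and we conclude as before. Suppose instead that $m \geq c := 3^{g-1}g!$. Here we use the
counting argument of Raynaud and Tamagawa.

Let $D \subset JX_1$ be the divisor of $\vartheta_{B_1}$, which is algebraically equivalent to
$\Theta$. Since $3\Theta$ is very ample, $g-1$ general members $H_1,\dots,H_{g-1}$ of $|3\Theta|$
through the origin meet $[m](D)$ in a finite set. So the intersection of $D$ with the divisors
$[m]^*H_i$ is finite. It contains $D \cap JX_1[m]$, and therefore
$$ |D \cap JX_1[m]| \leq (3m^2)^{g-1}\Theta^g = c\,m^{2g-2}. $$
Let $s \leq m-1$ be the order of $2$ modulo $m$. Squaring permutes $JX[m]$. Hence the number of
$L \in JX[m]$ such that $(L^{2^i})_1 \in D$ for some $i$ with $0 \leq i<s$ is at most
$$ (m-1)\,c\,m^{2g-2} \leq m^{2g}-m^{2g-1} < m^{2g}-1. $$
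We pick a nontrivial $L \in JX[m]$ outside this set. By Lemma \ref{crit}, applied with $q=2$, all
the maps $H^1(X,L^{2^i}) \ra H^1(X,L^{2^{i+1}})$ are bijective. So the character
$\pi \ra \FF_{2^s}^*$ which corresponds to $L$ is ordinary. Its order $d$ divides $m$. By Lemma
\ref{cover} the associated covering of degree $d$ has positive $2$-rank. Thus $X$ has a connected \'etale
covering of degree $2d$, and hence one of degree $2m$.

\bigskip

{\bf Remark.} In characteristic $2$ the last step, combined with Proposition \ref{basis}, also
gives the degree $2m$ whenever $m$ is odd and divisible by $2^s-1$ for some $s \geq 2$.

\section{Proof of Proposition \ref{basis}}

We put $N=q-1$, where $q=p^s>2$. The first lemma is known (see \cite{T}); we include its short proof.

\begin{lem} \label{thetas}
The section $\vartheta_{B_s}$ is nonzero. If $N=2$, then $\cL_{B_s} \cong \cO(2\Theta)$.
\end{lem}

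\begin{proof}
Let $F^i : X_{s-i} \ra X_s$ be the relative Frobenius maps. The subsheaves
$F^i_*\cO_{X_{s-i}}$ of $F^s_*\cO_X$ induce a filtration of $B_s$ with quotients
$F^i_*B^{(i)}$ for $0 \leq i<s$. Here $B^{(i)}$ is the bundle $B_1$ of the curve $X_{s-i-1}$,
which is a bundle over $X_{s-i}$. For $M \in JX_s$ the projection formula gives
$$ h^0(X_s,F^i_*B^{(i)} \otimes M)=h^0(X_{s-i},B^{(i)} \otimes F^{i*}M). $$
The iterated Verschiebung $F^{i*} : JX_s \ra JX_{s-i}$ is surjective. So by Proposition \ref{ray} (2)
all these numbers vanish for general $M$, and then $h^0(X_s,B_s \otimes M)=0$.

If $N=2$, then $p=3$ and $s=1$. The alternating form on the rank-$2$ bundle $B_1$ shows that
$\det B_1=\omega_{X_1}$. Hence $B_1$ has the same rank and determinant as $\kappa \oplus \kappa$,
and $\cL_{B_1} \cong \cO(2\Theta)$.
\end{proof}

In view of \eqref{kummer} and Lemma \ref{crit}, it is now sufficient to apply the following
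proposition to the divisor of $\vartheta_{B_s}$ in $JX_s$.

\begin{prop} \label{heis}
Let $J$ be the Jacobian of a curve of genus $g$ and let $N \geq 2$ be prime to $p$. Let $D \subset J$
be an effective divisor algebraically equivalent to $N\Theta$. If $N=2$, assume that $D$
is linearly equivalent to $2\Theta$. Then the set $\Sigma=J[N] \setminus D$ contains a basis of
the $\ZZ/N\ZZ$-module $J[N]$, and $|\Sigma| \geq N^g$.
\end{prop}

We write $\cL=\cO(D)$ and $W=H^0(J,\cL)$, and we denote by $t_a$ the translation by $a \in J$. The
next lemma uses the classical argument of Lefschetz (see \cite{BS} for much more precise results
over $\mathbb{C}$).

\begin{lem} \label{cond}
Let $v \in J$ be a point of order $N$. The points $0,v,\dots,(N-1)v$ impose at least $N-1$
independent conditions on $W$. If $N=2$, they impose $2$ independent conditions.
\end{lem}

\begin{proof}
The divisor $\Theta$ is integral and is not invariant under any nonzero translation. So for two distinct
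points $y,y' \in J$ there is a point $a$ with $y+a \in \Theta$ and $y'+a \notin \Theta$.
By the theorem of the square there is a point $b \in J$ such that
$$ t_{a_1}^*\Theta+\dots+t_{a_N}^*\Theta \in |\cL| \qquad \text{whenever} \qquad a_1+\dots+a_N=b. $$
Let $y_0,\dots,y_{N-2}$ be any distinct points. For $1 \leq i \leq N-2$ we choose $a_i$ such that
$y_i+a_i \in \Theta$ and $y_0+a_i \notin \Theta$. We then take $a_{N-1}$ general, which determines
$a_N$. Neither $y_0+a_{N-1}$ nor $y_0+a_N$ lies on $\Theta$. The resulting member of $|\cL|$ contains
$y_1,\dots,y_{N-2}$ and does not contain $y_0$. Hence any $N-1$ distinct points impose independent conditions.

Now let $N=2$ and choose $a \in \Theta$ with $a+v \notin \Theta$. As $\Theta$ is symmetric,
$v-a=-(a+v)$ does not lie on $\Theta$. So the divisor $t_a^*\Theta+t_{-a}^*\Theta \in |2\Theta|$ contains $0$
and does not contain $v$. Its translate by $v$ also belongs to $|2\Theta|$; it contains $v$ and does not contain $0$.
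\end{proof}

\begin{proof}[Proof of Proposition \ref{heis}]
We have $\dim W=N^g$, and $t_x^*\cL \cong \cL$ if and only if $x \in J[N]$. For each $x \in J[N]$
we choose such an isomorphism. It gives an automorphism $U_x$ of $W$ with
$$ \mathrm{div}(U_xw)=t_x^*\,\mathrm{div}(w) \qquad \text{for all nonzero } w \in W. $$
The operator $U_0$ is a scalar and $U_xU_y \in k^*U_{x+y}$. The commutator pairing of the theta group,
$$ e : J[N] \times J[N] \lra \mu_N, \qquad U_yU_xU_y^{-1}=e(y,x)\,U_x, $$
is perfect (\cite{M1} sections 16 and 23). So the $U_x$ are simultaneous eigenvectors for conjugation by the
$U_y$, with pairwise distinct characters. They are therefore linearly independent. Since there are $N^{2g}$ of
them, they form a basis of $\End(W)$.

Let $\vartheta \in W$ be a section with divisor $D$ and let $\lambda : W \ra k$ be evaluation at the
origin, for some trivialization of the fibre of $\cL$. Then $\lambda \circ U_x$ is evaluation at $x$ up to a
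nonzero factor. In particular
\begin{equation} \label{sigma}
\Sigma=\{x \in J[N] \ | \ \lambda(U_x\vartheta) \neq 0\}.
\end{equation}

\bigskip

We claim that for every point $v$ of order $N$ there exists $x \in \Sigma$ such that $e(v,x)$ is a
primitive $N$-th root of unity.

We rescale $U=U_v$ so that $U^N=1$. Since $p$ does not divide $N$, we have an eigenspace decomposition
$W=\bigoplus_{\zeta \in \mu_N}W_\zeta$. The linear forms $\lambda \circ U^i$ span a space whose
dimension is the number of $\zeta \in \mu_N$ such that $\lambda(W_\zeta) \neq 0$. These forms are
the evaluations at the points $iv$. So by Lemma \ref{cond} there is at most one $\zeta$ with
$\lambda(W_\zeta)=0$, and there is none if $N=2$.

Choose $\zeta$ such that the component $\vartheta_\zeta$ of $\vartheta$ in $W_\zeta$ is nonzero. If
$N \geq 3$ there are at least two primitive $N$-th roots of unity. In all cases we can therefore find
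a primitive root $\eta$ with $\lambda(W_{\eta\zeta}) \neq 0$. Let $A \in \End(W)$ be an endomorphism which
maps $W_\zeta$ into $W_{\eta\zeta}$, vanishes on the other eigenspaces, and satisfies
$\lambda(A\vartheta_\zeta) \neq 0$. Then
$$ UAU^{-1}=\eta A \qquad \text{and} \qquad \lambda(A\vartheta) \neq 0. $$
The first relation shows that $A$ is a linear combination of the $U_x$ with $e(v,x)=\eta$. By the second
relation and \eqref{sigma}, one of these $x$ belongs to $\Sigma$. This proves the claim.

\bigskip

Suppose now that $x_1,\dots,x_i \in \Sigma$ are linearly independent over $\ZZ/N\ZZ$, with
$0 \leq i<2g$. They span a free direct summand of $J[N]$, because the ring $\ZZ/N\ZZ$ is self-injective.
Its orthogonal for $e$ is free of rank $2g-i$, so it contains a point $v$ of order $N$. The claim gives
$x_{i+1} \in \Sigma$ with $e(v,x_{i+1})$ primitive. Pairing a linear relation with $v$, we see that
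$x_1,\dots,x_{i+1}$ are again linearly independent. After $2g$ steps we reach a basis of $J[N]$.

\bigskip

The bound on $|\Sigma|$ is a form of the uncertainty principle for finite groups (compare \cite{DS}).
Consider the rank-one endomorphism $R : w \mapsto \lambda(w)\vartheta$. We expand endomorphisms in the
basis $(U_x^{-1})$, and we call support of an endomorphism the set of $x$ whose coefficient is
nonzero. For $x \neq 0$ we have $\tr(U_x)=0$, because $U_x$ is conjugate to $\eta U_x$ for some $\eta \neq 1$.
So the coefficient of $U_x^{-1}$ in $R$ equals
$$ N^{-g}\,\tr(U_xR)=N^{-g}\lambda(U_x\vartheta), $$
and the support of $R$ is $\Sigma$. The left ideal $\End(W)R$ has dimension $N^g$. It is spanned by the
elements $U_y^{-1}R$, whose supports $y+\Sigma$ cover $J[N]$. We extract a basis of the ideal from these
elements. The supports of its $N^g$ members must still cover $J[N]$. Hence $N^g|\Sigma| \geq N^{2g}$.
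\end{proof}

At most one point of $\Sigma$ corresponds to the trivial character, so Proposition \ref{basis} follows.

\section{Proof of Proposition \ref{groups}}

The group theory below is a special case of that in \cite{PS}; we give a direct argument. Let $\Phi$ be the
Frattini subgroup of $P$ and put $M=P/\Phi=\bigoplus_i \FF_q(\epsilon_i)^{a_i}$. A continuous homomorphism
$$ \rho : \pi \lra G/\Phi=M \rtimes T $$
consists of characters $\chi_1,\dots,\chi_r : \pi \ra \FF_q^*$ and of cocycles
$c_{ij} : \pi \ra \FF_q(\chi_i)$ for $1 \leq j \leq a_i$.

\begin{lem} \label{surj}
The homomorphism $\rho$ is surjective if and only if the following two conditions hold.
\begin{enumerate}
\item The characters $\chi_1,\dots,\chi_r$ are linearly independent over $\ZZ/(q-1)\ZZ$.
\item For each $i$, the classes of the $c_{ij}$ in $H^1(\pi,\FF_q(\chi_i))$ are linearly independent
over $\FF_q$.
\end{enumerate}
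\end{lem}

\begin{proof}
By duality, (1) means that $\pi \ra T$ is surjective. We assume this and denote the kernel by $\pi'$.
Then $\rho$ is surjective if and only if the $\FF_p[T]$-submodule $\rho(\pi')$ of $M$ equals $M$.

The $\FF_p[T]$-modules $\FF_q(\epsilon_i)$ are simple with endomorphism field $\FF_q$. They are pairwise
non-isomorphic, since for $q>2$ the $\epsilon_i$ have distinct kernels. So $\rho(\pi') \neq M$ if and only if,
for some $i$, a nontrivial $\FF_q$-linear combination of the $c_{ij}$ vanishes on $\pi'$. The order of $T$
is prime to $p$, so a cocycle with values in $\FF_q(\chi_i)$ vanishes on $\pi'$ exactly when its class is zero.
\end{proof}

If $G$ is a quotient of $\pi$, then so is $G/\Phi$. The lemma gives $r \leq 2g$ and
$a_i \leq \gamma(\chi_i) \leq g-1$.

Conversely, assume that $r \leq 2g$ and $a_i \leq g-1$ for all $i$. We take for the $\chi_i$ the first $r$ members of the basis
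given by Proposition \ref{basis}. By the lemma there is a surjection $\rho : \pi \ra G/\Phi$. For every
finite $\FF_p[\pi]$-module $Q$, the group $H^2(\pi,Q)$ injects into $H^2_{\text{\'et}}(X,Q)$, which is zero
(\cite{SGA} Expos\'e X, section 5). So $\pi$ has $p$-cohomological dimension at most $1$, and $\rho$ lifts to a
homomorphism $\pi \ra G$ (\cite{S} I.3.4, Proposition 16). Its image $H$ satisfies $H\Phi=G$. Hence
$(H \cap P)\Phi=P$, which implies $P \subset H$ and $H=G$.

\bigskip

Finally let $G$ be the group of upper triangular matrices in $\mathrm{PGL}_{r+1}(\FF_q)$. The ratios of
consecutive diagonal entries identify the diagonal subgroup with $T$. The Frattini quotient of the unipotent
subgroup is given by the $r$ entries just above the diagonal, and it is isomorphic to
$\bigoplus_i \FF_q(\epsilon_i)$. So $a_i=1 \leq g-1$, and only the condition $r \leq 2g$ is left.

\section{Coverings of degree $p$}

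In this section we prove Proposition \ref{count}. Its first assertion follows from Proposition \ref{basis} for
$q=p$ and Lemma \ref{cover} (1).

\bigskip

Consider the pairs $(\chi,\ell)$, where $\chi : \pi \ra \FF_p^*$ is an ordinary character and $\ell$ is a line in
$H^1(\pi,\FF_p(\chi))$. There are at least $(p-1)^g-1$ choices for $\chi$, and for each of them there are
$\frac{p^{g-1}-1}{p-1}$ choices for $\ell$. A cocycle $c$ whose class spans $\ell$ defines an action of $\pi$
on the set $\FF_p$ by
$$ \sigma \cdot z=\chi(\sigma)z+c(\sigma). $$
As in Lemma \ref{cover}, the image of $\pi$ contains all translations. So the action is transitive and defines
a connected \'etale covering of degree $p$.

Suppose that two such actions are conjugate by a permutation of $\FF_p$. The group of translations is the only
Sylow $p$-subgroup of either image, so the permutation normalizes it and is therefore an affine map.
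Conjugation by an affine map does not change $\chi$, and it multiplies the class of $c$ by a nonzero scalar. Thus distinct
pairs give non-isomorphic coverings.

\section{Characters of smaller order?}

Given a divisor $d>1$ of $q-1$, does every curve have an ordinary character of order $d$?

\bigskip

This is true for the generic curve \cite{N}, but it fails in general, already for $d=2$.

\begin{prop}
Let $p=31$ and let $X$ be the genus-$2$ curve $y^2=x^5-x$. Then $\gamma(\chi)=0$ for every character
$\chi : \pi \ra \FF_{31}^*$ of order $2$. Consequently the dihedral group $\FF_{31} \rtimes \{\pm 1\}$ is not a
quotient of $\pi$, whereas $\FF_{31} \rtimes \FF_{31}^*$ is.
\end{prop}

\begin{proof}
The characters of order $2$ correspond to the $15$ pairs among the branch points $0,\infty,\pm 1,\pm\sqrt{-1}$.
The invariant $\gamma(\chi)$ is the $p$-rank of the Prym variety of the associated double covering, and this Prym
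variety is the elliptic curve branched over the four remaining points (\cite{M2} section 7). The octahedral group
permutes the six branch points. It has two orbits on pairs, those of $\{0,\infty\}$ and of $\{0,1\}$. So every such Prym
variety is isomorphic to one of the curves
$$ y^2=x^4-1, \qquad y^2=(x+1)(x^2+1). $$
The first has $j$-invariant $1728$, and it is supersingular because $31 \equiv 3 \bmod 4$. A direct count shows that the
second has $32$ points over $\FF_{31}$, so it is supersingular too. Hence $\gamma(\chi)=0$.

A surjection $\pi \ra \FF_{31} \rtimes \{\pm 1\}$ would give a nonzero class in $H^1(\pi,\FF_{31}(\chi))$ for a
character $\chi$ of order $2$. The last assertion is the case $r=1$, $a_1=1$ of Proposition \ref{groups}.
\end{proof}

{\bf Question.} Suppose that $p=2$ and that $l$ is an odd prime. Does every curve have a character $\chi$ of order
$l$ with $\gamma(\chi)>0$? By the argument of section 3, a positive answer would leave $n=2$ as the only exception in
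Theorem \ref{main}.

\end{document}
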